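\documentclass[oneside]{amsart}
\usepackage{amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newcommand{\trid}{\triangleright}
\newcommand{\Inn}{\mathrm{Inn}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\oX}{\overline{X}}

\begin{document}

\title{Braided racks of degree four and six}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the indecomposable racks, finite or not, in which any two elements
commute or satisfy the braid relation and whose translations have order greater
than three. They are double covers of cotriangular spaces, conjugacy classes in
wreath products over groups of exponent three, and distributive Mendelsohn
quasigroups. Hence such a conjugacy class can generate a non-trivial finite group
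with trivial solvable radical only if its elements have order two or three.
\end{abstract}

\maketitle

\section{Introduction}

A condition on pairs of generators can be strong enough to determine a group.
Reflection groups are the classical instance. Another one is Fischer's theory of
$3$-transposition groups \cite{F71}. These groups are generated by a conjugacy
class of involutions any two of which commute or satisfy the braid relation
$xyx=yxy$. The condition makes sense for elements of any order, and one may ask
which other conjugacy classes satisfy it.

The question concerns only conjugation inside the class, so it belongs to the
theory of racks. Heckenberger, Lochmann and Vendramin \cite{HLV} called the racks
in question \textit{braided}. They are important for pointed Hopf algebras:
of the nine non-trivial racks known to support an irreducible Yetter-Drinfeld module
with finite-dimensional Nichols algebra over the group they generate,
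seven are braided, see \cite{GVV}.

The basic invariant of an indecomposable rack is its \textit{degree}, the order of
its translations. By \cite{HLV} a finite indecomposable braided rack has degree
$1$, $2$, $3$, $4$ or $6$. Degree two is Fischer's setting, where the classification
was extended to arbitrary groups with trivial center by Cuypers and
J.\,I.~Hall \cite{CH}. Degree three leads to groups which Aschbacher and M.~Hall
\cite{AH} determined under a restriction on solvable normal subgroups, and to
geometries studied by Cuypers \cite{Cu}. Braided racks without commuting pairs are
the distributive Mendelsohn quasigroups, whose structure is described by
Donovan, Griggs, McCourt, Opr\v{s}al and Stanovsk\'y \cite{DGMOS}. Apart from these
and from the small racks treated in \cite{HLV}, the degrees four and six have,
to our knowledge, remained open.

In this paper we settle these two degrees. The main result is
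Theorem~\ref{thm:main}, according to which the indecomposable braided racks of degree
greater than three are those of Table~\ref{tab:racks}. We assume neither finiteness
nor any restriction on normal subgroups, and we do not use the classification of
finite simple groups. The proof shows that, in the presence of a commuting pair,
the squares of the translations generate an abelian group. Relations in this group
then exclude affine planes from a quotient of degree two. The family
$W(\Omega,A,\zeta)$ found in this way seems to be new. We do not classify the racks
of degree two or three. However, Corollary~\ref{cor:groups} shows that no other
degree occurs in non-trivial finite groups with trivial solvable radical.

\begin{table}[ht]
\caption{Indecomposable braided racks of degree greater than three}
\label{tab:racks}
\begin{tabular}{|c|l|c|c|l|}
\hline
Degree & Rack & Size & Least size & Remark\\
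\hline
$4$ & $\widetilde Y$ & $2|Y|$ & $6$ & Ex.~\ref{exa:clifford}\\
\hline
$6$ & $W(\Omega,A,\zeta)$ & $|A|\binom{|\Omega|}{2}$ & $18$ & Ex.~\ref{exa:wreath}\\
\hline
$6$ & Mendelsohn & & $7$ & Ex.~\ref{exa:mendelsohn}\\
\hline
\end{tabular}
\end{table}

\section{Braided racks}

\subsection{Generalities}

A \textit{rack} is a non-empty set $X$ with an operation $\trid$ for which every
translation $\varphi_x\colon y\mapsto x\trid y$ is an automorphism of $(X,\trid)$,
see \cite{AG}. Then $g\varphi_xg^{-1}=\varphi_{g(x)}$ for each automorphism $g$.
Subracks are closed under their own translations and the inverses of these.
The translations generate the group $\Inn(X)$, and $X$ is \textit{indecomposable}
if this group is transitive. In that case all translations have the same order,
possibly infinite, called the \textit{degree} of $X$.

We call $X$ \textit{braided} if $x\trid x=x$ for all $x$, and if for all $x,y$
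\[
x\trid y=y\qquad\text{or}\qquad x\trid(y\trid x)=y .
\]
We write $x\sim y$, and say that $x$ and $y$ are \textit{adjacent}, if $x\trid y\ne y$.
We write $x\perp y$ if $x\ne y$ and $x\trid y=y$. Let $N(x)=\{y\mid x\sim y\}$ and
$N[x]=N(x)\cup\{x\}$. Part (1) of the next lemma is the description of the orbits of size
three of the map $(x,y)\mapsto(x\trid y,x)$ given in \cite{GHV}.

\begin{lem}
\label{lem:basic}
Let $X$ be a braided rack. Then $\sim$ is symmetric. If $x\sim y$, the following hold.
\begin{enumerate}
\item The element $z=x\trid y$ is adjacent to $x$ and $y$, and $y\trid z=x$,
$z\trid x=y$. In particular $x\trid y=\varphi_y^{-1}(x)$.
\item If $x'\trid y=x\trid y$ then $x'=x$.
\item $\varphi_x\varphi_y\varphi_x=\varphi_y\varphi_x\varphi_y$, and this
automorphism exchanges $x$ and $y$.
\end{enumerate}
\end{lem}

\begin{proof}
If $y\sim x$ and $x\trid y=y$, then $x=y\trid(x\trid y)=y$, which is absurd. So $\sim$
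is symmetric. Let $x\sim y$. Then $y\trid z=x$ by definition, and
$z\trid x=(x\trid y)\trid(x\trid x)=x\trid(y\trid x)=y$. Applying $\varphi_x$ and
$\varphi_y^{-1}$ to $x\sim y$ we get $x\sim z$ and $z\sim y$. This proves (1), which
implies (2) and (3).
\end{proof}

\begin{lem}
\label{lem:indec}
A braided rack $X$ is indecomposable if and only if the graph $(X,\sim)$ is
connected. In this case the following hold for all $x\in X$.
\begin{enumerate}
\item An automorphism fixes $x$ if and only if it commutes with $\varphi_x$.
\item The set $N[x]$ generates $X$.
\end{enumerate}
\end{lem}

\begin{proof}
By Lemma~\ref{lem:basic}(1),(3) the components of the graph are the orbits of
$\Inn(X)$. If the graph is connected, then $x\mapsto\varphi_x$ is injective by
Lemma~\ref{lem:basic}(2), and (1) follows. If $w\notin N[x]$ then $\varphi_w$ fixes
$x$ and preserves $N[x]$. So the subrack generated by $N[x]$ is stable under
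$\Inn(X)$, which gives (2).
\end{proof}

\subsection{Racks of degree two}

In an indecomposable braided rack of degree two, the sets $\{x,y,x\trid y\}$ with
$x\sim y$ are called \textit{lines}. Here $x\trid y=y\trid x$. Examples are the rack
$T(\Omega)$ of transpositions of a set $\Omega$ with $|\Omega|\ge3$, and the
\textit{affine plane} $\F_3^2$ with $x\trid y=-x-y$. We need two known results.
The first is due to Fischer, see \cite{F71,As}.

\begin{thm}
\label{thm:fischer}
In an indecomposable braided rack of degree two, two distinct lines with a common
element generate a subrack isomorphic to $T(\{1,2,3,4\})$ or to the affine plane.
\end{thm}

Such a rack is a \textit{cotriangular space} if every element is adjacent to none or
to exactly two of the elements of each line. By Theorem~\ref{thm:fischer} this means
that no subrack is an affine plane. The second result is due to J.\,I.~Hall
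\cite{H1,H2}, who extended work of Shult.

\begin{thm}
\label{thm:hall}
Every cotriangular space is isomorphic to a subset of an $\F_2$-vector space with an
alternating form, with the operation $u\trid v=v+\langle u,v\rangle u$. One can take
one of the following subsets.
\begin{enumerate}
\item The finite subsets of a disjoint union $\Omega\sqcup\Omega'$ having two elements
in $\Omega$. Addition is the symmetric difference, and
$\langle u,v\rangle=|u\cap v\cap\Omega|$ modulo~$2$.
\item The vectors outside the radical.
\item The vectors $v$ outside the radical with $Q(v)=1$, where $Q$ is a quadratic form
with polar form $\langle\,,\rangle$.
\end{enumerate}
\end{thm}

Only the first sentence of Theorem~\ref{thm:hall} is used before
Section~\ref{s:consequences}.

\subsection{Three families}

\begin{example}
\label{exa:clifford}
Let $Y$ be a cotriangular space. On the $\F_2$-space with basis $Y$ let $Q$ be the
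quadratic form such that $Q(y)=1$ for $y\in Y$, and such that its polar form takes the value
$1$ on exactly the adjacent pairs of $Y$. The sum of the three elements of a line is a
zero of $Q$ and lies in the radical. So $Q$ descends to the quotient $V$ by these sums. The map
$Y\to V$ is injective by Theorem~\ref{thm:hall}.

Choose a bilinear form $\beta$ on $V$ with $\beta(v,v)=Q(v)$. Then $E=V\times\F_2$ is
a group under $(v,i)(w,j)=(v+w,i+j+\beta(v,w))$. Let $\varepsilon=(0,1)$ and
$\widetilde Y=Y\times\F_2$. Each $P\in\widetilde Y$ satisfies $P^2=\varepsilon$. For
$R\in E$ put
\[
P\trid R=\begin{cases}R&\text{if }PR=RP,\\ PR&\text{if }PR=\varepsilon RP.\end{cases}
\]
Since $P^2=\varepsilon$, the map $R\mapsto P\trid R$ is an automorphism of $E$. It fixes
$\varepsilon$ and preserves $\widetilde Y$, so $\widetilde Y$ is a rack. Two elements
$P,R\in\widetilde Y$ are adjacent exactly when their images in $Y$ are, and then
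$P\trid(R\trid P)=PRP=R$ and $\varphi_P^2(R)=\varepsilon R$. Thus $\widetilde Y$ is an
indecomposable braided rack of degree four.

If $\varepsilon$ is represented by $-1$, then $\varphi_P$ is conjugation by the familiar
Clifford rotation $(1+P)/\sqrt2$. If $Y$ is a single line, then $E$ is the quaternion
group and $\widetilde Y$ is isomorphic to the class of $4$-cycles in $\mathbb S_4$.
\end{example}

\begin{example}
\label{exa:wreath}
Let $\Omega$ be a set with $|\Omega|\ge4$, let $A$ be a group, and let $\zeta$ be a
central element of $A$. For distinct $i,j\in\Omega$ and $a\in A$ let $[i,j;a]$ be the
permutation of $\Omega\times A$ with
\[
(i,g)\mapsto(j,ag),\qquad (j,g)\mapsto(i,\zeta a^{-1}g)
\]
which fixes all other points. Then $[i,j;a]=[j,i;\zeta a^{-1}]$. These permutations
form a rack $W(\Omega,A,\zeta)$ under conjugation. Indeed, those with disjoint pairs of
indices commute, and for distinct $i,j,k$ we have
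\begin{align}
[i,j;a]\trid[k,i;b]&=[k,j;ab],\label{eq:W1}\\
[i,j;a]\trid[i,j;b]&=[i,j;ab^{-1}a].\label{eq:W2}
\end{align}
If $x=[i,j;a]$ and $y=[i,k;b]$, then $y\trid x=[k,j;ab^{-1}]$ and
\begin{equation}
\label{eq:W3}
x\trid(y\trid x)=[k,i;\zeta b^{-1}]=y .
\end{equation}
For $x=[i,j;a]$ and $y=[i,j;b]$ the relation $x\trid(y\trid x)=y$ means that
$(ab^{-1})^3=1$. Finally, $\varphi_{[i,j;a]}^2$ sends $[k,i;b]$ to $[k,i;\zeta b]$ and
fixes $[i,j;b]$.

Hence, if $A$ has exponent three and $\zeta\ne1$, then $W(\Omega,A,\zeta)$ is an
indecomposable braided rack of degree six. For $\zeta=1$ one gets the usual
transpositions of a wreath product, see \cite{H3}.
\end{example}

\begin{example}
\label{exa:mendelsohn}
Suppose that any two distinct elements of a braided rack are adjacent. Then
$x\trid(y\trid x)=y$ is an identity, and the right translation $x\mapsto x\trid y$ is the
automorphism $\varphi_y^{-1}$. So these racks are precisely the \textit{distributive
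Mendelsohn quasigroups}. Every module over $\mathbb Z[t]/(t^2-t+1)$ gives one, with
$x\trid y=(1-t)x+ty$. The general one is obtained in the same way from a commutative
Moufang loop with a nuclear automorphism $t$ such that $1-t+t^2=0$, see \cite{DGMOS}.
\end{example}

\subsection{Edges and paths}

Let $X$ be a braided rack. For $a\sim b$ let $n(a,b)$ be the length of the orbit of $b$
under $\varphi_a$. Lemma~\ref{lem:basic}(3) shows that $n(a,b)=n(b,a)$. The next
lemma is a local form of the restriction on the degree found in \cite{HLV}.

\begin{lem}
\label{lem:edge}
Let $a\sim b$ and $b_i=\varphi_a^i(b)$. Then $n(a,b)\in\{2,3,4,6\}$. If $n(a,b)=4$ then
$b_0\perp b_2$. If $n(a,b)=6$ then $b_0\sim b_2$ and $b_0\sim b_3$.
\end{lem}

\begin{proof}
Write $\psi_i=\varphi_{b_i}$. By Lemma~\ref{lem:basic}(1) we have $\psi_i(b_{i+1})=a$ and
$\psi_i(a)=b_{i-1}$. If $b_2=b_0$ then $n(a,b)=2$. If $b_0\perp b_2$, then $\psi_0$ and
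$\psi_2$ commute, and
\[
\psi_2(b_{-1})=\psi_2\psi_0(a)=\psi_0\psi_2(a)=a=\psi_2(b_3).
\]
So $b_{-1}=b_3$ and $n(a,b)=4$.

Assume that $b_0\sim b_2$ and let $c=b_0\trid b_2$. Then
$\varphi_c=\psi_2^{-1}\psi_0\psi_2=\psi_0\psi_2\psi_0^{-1}$. The first expression gives
$\varphi_c(a)=b_3$, and the second gives $\varphi_c^{-1}(a)=b_{-1}$. In particular
$c\sim a$, and Lemma~\ref{lem:basic}(1) turns these equations into $c=b_4$ and
$c=b_{-2}$. Hence $n(a,b)\in\{3,6\}$ and $b_i\trid b_{i+2}=b_{i+4}$ for all $i$.

Suppose moreover that $\psi_0$ fixes $b_3$. Applying $\psi_0$ to $b_2\trid b_3=a$ gives
$b_4\trid b_3=b_5$. Then $b_4=b_3\trid b_5=b_1$, and $n(a,b)=3$.
\end{proof}

By a \textit{path} we mean a triple $(u,b,v)$ with $u\sim b\sim v$ and $u\perp v$.

\begin{lem}
\label{lem:path}
Let $(u,b,v)$ be a path. Then $n(u,b)=n(b,v)$. If this number is not~$3$, then
$\varphi_v$ fixes $\varphi_b^2(u)$, and $\varphi_u^2\varphi_v^2(b)=b$.
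\end{lem}

\begin{proof}
The automorphism $\varphi_u\varphi_b\varphi_v$ maps $(u,b)$ to $(b,v)$. This proves the
first claim. Let $n=n(u,b)$, $u_i=\varphi_b^i(u)$, $v_i=\varphi_b^i(v)$ and
$\gamma=\varphi_u\varphi_v=\varphi_v\varphi_u$. We have $\varphi_u^{\pm1}(b)=u_{\mp1}$ and
$\varphi_v^{\pm1}(b)=v_{\mp1}$. Applying $\varphi_u^{-1}$ to $b\sim v$ gives $u_1\sim v$.
Therefore
\begin{equation}
\label{eq:gamma}
b\trid\gamma(b)=b\trid(u\trid v_{-1})=u_1\trid v=\varphi_v^{-1}(u_1)=\gamma^{-1}(b).
\end{equation}
Moreover $\varphi_b\varphi_u^{-1}$ maps $(\gamma(b),b)$ to $(v,u_2)$. If $\varphi_v$
fixes $u_2$, then $\varphi_b$ fixes $\gamma(b)$, and \eqref{eq:gamma} gives
$\gamma^2(b)=b$. It remains to prove that $v\sim u_2$ forces $n=3$.

In this case $b\sim\gamma(b)$. Equation~\eqref{eq:gamma} and Lemma~\ref{lem:basic}(1)
give $\gamma(b)\trid\gamma^{-1}(b)=b$. Applying $\gamma$ to \eqref{eq:gamma} gives
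$\gamma(b)\trid\gamma^2(b)=b$. Thus $\gamma^3(b)=b$. Since $\gamma^n(b)=b$ and
$\gamma(b)\ne b$, we obtain $n\in\{3,6\}$.

Assume that $n=6$. Then $\varphi_u^3$ and $\varphi_v^3$ agree on $b$, hence also on
$v_1=\varphi_v^{-1}(b)$. For $x\in\{u,v\}$ the map $\varphi_x$ fixes $v$, and
$x\trid b=\varphi_b^{-1}(x)$. Therefore
\[
x\trid v_3=\varphi_{x\trid b}^3(v)=\varphi_b^{-1}\varphi_x^3(v_1).
\]
So $u\trid v_3=v\trid v_3$. But $v\sim v_3$ by Lemma~\ref{lem:edge}, and
Lemma~\ref{lem:basic}(2) gives $u=v$, a contradiction.
\end{proof}

\begin{cor}
\label{cor:twins}
Let $a\sim b$ and $b_i=\varphi_a^i(b)$. If $n(a,b)=4$ then $N(b_2)=N(b)$. If
$n(a,b)\in\{2,6\}$ then $N[b_2]=N[b]$.
\end{cor}

\begin{proof}
We may assume that $n(a,b)\in\{4,6\}$. Let $v\perp b$. Then $\varphi_v$ fixes $b_2$.
This is clear if $\varphi_v$ fixes $a$, and otherwise it follows from
Lemma~\ref{lem:path} for the path $(b,a,v)$. If $n(a,b)=4$, then also $b\perp b_2$, so
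$N(b_2)\subseteq N(b)$. If $n(a,b)=6$, then $b\sim b_2$ and $v\ne b_2$, so
$N[b_2]\subseteq N[b]$. Repeated application of $\varphi_a^2$ shows that these
inclusions are equalities.
\end{proof}

\begin{thm}
\label{thm:main}
Let $X$ be a rack, not necessarily finite. The following are equivalent.
\begin{enumerate}
\item $X$ is indecomposable and braided, and its degree is greater than three.
\item $X$ is isomorphic to one of the following racks.
\begin{enumerate}
\item $\widetilde Y$, where $Y$ is a cotriangular space.
\item $W(\Omega,A,\zeta)$, where $|\Omega|\ge4$, $A$ has exponent three, and $\zeta\ne1$ is
central in $A$.
\item A distributive Mendelsohn quasigroup of degree six.
\end{enumerate}
\end{enumerate}
The three families are disjoint. In \textup{(a)} the racks $X$ and $Y$ determine each other
up to isomorphism. In \textup{(b)} the rack $X$ determines $|\Omega|$ and the isomorphism
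class of $(A,\zeta)$.
\end{thm}

\begin{proof}
Examples~\ref{exa:clifford}--\ref{exa:mendelsohn} show that (2) implies (1). The families
are distinguished by the degree and by the existence of a pair $x\perp y$.

Assume (1). If there is no pair $x\perp y$, then the degree divides six by
Lemma~\ref{lem:edge}, and (c) holds. The other case is treated in
Section~\ref{s:proof}. Family (a) arises in Subsection~\ref{ss:two} and family (b) in
Subsection~\ref{ss:three}, where the uniqueness claims are also proved.
\end{proof}

\section{The proof of Theorem \ref{thm:main}}
\label{s:proof}

Throughout this section $X$ is an indecomposable braided rack of degree greater than
three which contains a pair $x\perp y$.

\subsection{Twins}

As in the theory of $3$-transpositions \cite{F71,CH}, we identify elements having the
same neighbors. We call $x$ and $y$ \textit{open twins} if $N(x)=N(y)$, and
\textit{closed twins} if $N[x]=N[y]$. In either case we write $x\approx y$.

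\begin{lem}
\label{lem:three}
If $a\sim b$ and $n(a,b)=3$, then $N[a]=N[b]$.
\end{lem}

\begin{proof}
Assume that $N[a]\ne N[b]$, and write $x_i=\varphi_a^i(x)$ for $x\in X$. The automorphism
$\varphi_{b_2}^{-1}\varphi_a^2$ maps $(a,b)$ to $(b,b_2)$. Hence $N[b]\ne N[b_2]$.

Since $\varphi_a^3\ne\id$, there is $c\sim a$ with $n(a,c)\ne3$. For any such $c$,
Lemma~\ref{lem:path} shows that $c\sim b_i$ for all $i$. Let $t=b\trid c$, so that
$t_i=b_i\trid c_i$. Then $t_3=b\trid c_3\ne t$. Thus $t\sim a$ and $n(a,t)\in\{2,4,6\}$.

If $n(a,c)=4$, then $t_4=b_1\trid c\ne t$ by Lemma~\ref{lem:basic}(2), and
$t_6=b\trid c_2\ne t$. This is impossible. So $n(a,x)\ne4$ for all $x\sim a$, and both
$n(a,c)$ and $n(a,t)$ lie in $\{2,6\}$. Corollary~\ref{cor:twins} gives
\[
N[b\trid c]=N[b_2\trid c_2]=N[b_2\trid c].
\]
Applying $\varphi_c$ we obtain $N[b]=N[b_2]$, a contradiction.
\end{proof}

If $(u,b,v)$ is a path then $N[u]\ne N[b]$. So Lemmas~\ref{lem:path} and \ref{lem:three}
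imply that the maps $s_x=\varphi_x^2$ satisfy
\begin{equation}
\label{eq:path}
s_us_v(b)=b\qquad\text{for every path }(u,b,v).
\end{equation}
Conversely, if $u\sim b$ and $N[u]\ne N[b]$, then there is a path $(u,b,v)$. Indeed,
$N[b]\not\subseteq N[u]$, since some automorphism exchanges $u$ and $b$.

Corollary~\ref{cor:twins} and Lemma~\ref{lem:three} show that $s_x(y)\approx y$ for all
$x,y\in X$. As $s_x\ne\id$, there are distinct twins. An element $x$ cannot have both
an open twin $y\ne x$ and a closed twin $z\ne x$. Otherwise $z\in N(x)=N(y)$, so
$y\in N[z]=N[x]$, whereas $y\perp x$. By transitivity exactly one kind of distinct twins occurs
in $X$, and $\approx$ is an equivalence relation. We put
\[
p=\begin{cases}2&\text{if $X$ has distinct open twins,}\\
3&\text{if $X$ has distinct closed twins.}\end{cases}
\]
If $p=2$ then all numbers $n(x,y)$ lie in $\{2,4\}$. If $p=3$ then none of them is $4$.

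\begin{lem}
\label{lem:quotient}
The set $\oX=X/{\approx}$ is an indecomposable braided rack of degree two. Two elements
of $X$ which are not twins are adjacent if and only if their classes are.
\end{lem}

\begin{proof}
Automorphisms preserve $\approx$. Let $x\approx x'$ and $y\in X$. If $y\approx x$, then
$x\trid y\approx x\approx x'\approx x'\trid y$. Otherwise $y$ is adjacent to both or to
none of $x,x'$. In the first case
$x\trid y=\varphi_y^{-1}(x)\approx\varphi_y^{-1}(x')=x'\trid y$, and in the second both
elements equal $y$. So $\oX$ is a quotient rack of $X$, and hence it is braided and
indecomposable.

If $x\sim y$ and $x\not\approx y$, then $x\trid y=\varphi_y^{-1}(x)\not\approx y$. This
proves the last claim. Such pairs exist since the graph of $X$ is connected and not
complete. As $s_x(y)\approx y$ for all $x,y$, the degree of $\oX$ is two.
\end{proof}

\subsection{The group of squares}

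\begin{lem}
\label{lem:squares}
If $u\approx v$ then $s_u=s_v$. The group $S$ generated by all $s_x$ is a normal abelian
subgroup of $\Inn(X)$ of exponent $p$.
\end{lem}

\begin{proof}
Let $u\approx v$ and $u\ne v$. If $p=2$, then $s_x^2=\id$ for all $x$, and $(u,b,v)$ is a
path for each $b\in N(u)=N(v)$. So $s_u=s_v$ by \eqref{eq:path}.

Let $p=3$, and let $B$ be the set of neighbors of $u$ which are not twins of $u$. It is
not empty. For $b\in B$ choose a path $(u,b,w)$. Then $(v,b,w)$ is a path too, and
$s_u(b)=s_w^{-1}(b)=s_v(b)$. If $y\approx u$ and $b\in B$, then $y\trid b\in B$ and
$y=b\trid(y\trid b)$. So $s_u$ and $s_v$ agree on $N[u]=N[v]$, and they fix all other
elements. Thus $s_u=s_v$. In particular $s_u$ fixes all twins of $u$. Since
$n(u,b)\in\{2,6\}$ for $b\in B$, we get $s_u^3=\id$.

In both cases $S$ is normal, and $s_xs_ys_x^{-1}=s_{s_x(y)}=s_y$.
\end{proof}

We write $S$ additively and index its generators by $\oX$ when convenient. Each
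$x\in\oX$ acts on $S$ through conjugation by the translation of any representative, so that
$x\cdot s_y=s_{x\trid y}$. By Lemma~\ref{lem:indec}(1), Equation~\eqref{eq:path} becomes
\begin{equation}
\label{eq:fixed}
b\cdot(s_u+s_v)=s_u+s_v\qquad\text{for every path $(u,b,v)$ in $\oX$.}
\end{equation}
Similarly, if $x,y\in X$ are adjacent and not twins, then $n(x,y)=2$ if and only if
$s_{y\trid x}=s_x$. Since $n(x,y)=n(y,x)$, this happens exactly when $s$ is constant on the
line through the classes of $x$ and $y$. We call such a line \textit{flat}. Each
$s_x$ is non-trivial and fixes the twins of $x$, so some line is not flat.

\begin{prop}
\label{pro:cotriangular}
The rack $\oX$ is a cotriangular space without flat lines.
\end{prop}

\begin{proof}
Let $\Pi\subseteq\oX$ be an affine plane. In Steps 1--3 we prove that $s$ is constant on
$\Pi$. For a line $L$ let $\ell(L)=\sum_{x\in L}s_x$.

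\textit{Step 1.} Parallel lines of $\Pi$ have the same value of $\ell$.
Choose any affine coordinates on $\Pi$, and let $a,b,c\in X$ represent $(0,0)$, $(1,0)$,
$(0,1)$. The twin $a'=s_b(a)$ of $a$ has translation $m\varphi_a$, where
$m=s_b-a\cdot s_b=s_{(1,0)}-s_{(-1,0)}$. Both $a$ and $a'$ are adjacent to $c$. Comparing
the braid relations of $\varphi_c$ with $\varphi_a$ and with $m\varphi_a$ we get
$m+a\cdot(c\cdot m)=c\cdot m$. Now
\[
c\cdot m=s_{(-1,-1)}-s_{(1,-1)},\qquad a\cdot(c\cdot m)=s_{(1,1)}-s_{(-1,1)}.
\]
Hence $\ell(\{1\}\times\F_3)=\ell(\{-1\}\times\F_3)$. The coordinates were arbitrary, so
the claim follows.

\textit{Step 2.} $p=2$.
The sum of $\ell$ over the four lines of $\Pi$ through $x$ equals $s_x+\sum_{y\in\Pi}s_y$.
By Step 1 it does not depend on $x$. So $s$ is constant on $\Pi$.

\textit{Step 3.} $p=3$.
Assume that $s$ is not constant on $\Pi=\F_3^2$. Let $y\in\Pi\setminus\{0\}$.
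Representatives of $0$ and $y$ are not closed twins, so there is a path $(0,y,w)$ in
$\oX$. The elements of $\Pi$ fixed by $\varphi_w$ form a subrack $F$ containing $0$ but not
$y$. Thus $F$ is $\{0\}$ or a line. For $x\in F$ and $z\in\Pi\setminus F$ the triple
$(x,z,w)$ is a path, and \eqref{eq:fixed} gives
\begin{equation}
\label{eq:w}
w\cdot s_z=s_w+s_x-s_{x\trid z}.
\end{equation}

Suppose that $F=\{0\}$. Let $L$ be a line of $\Pi$ through $0$ and let $L'\ne L$ be parallel
to $L$. By \eqref{eq:w}, Step 1 and $3S=0$,
\[
w\cdot\ell(L')=-\ell(-L')=-\ell(L),\qquad w\cdot\ell(L)=2s_w+s_0-\ell(L).
\]
The left hand sides agree, so $s_w=s_0$. Then \eqref{eq:fixed} says that every
$z\in\Pi$ fixes $s_0$. Hence $s$ is constant on $\Pi$, a contradiction.

Therefore $F$ is a line. For $x\in F$ the element $s_x+s_w$ is fixed by $\Pi\setminus F$.
This set generates $\Pi$, so $s_x+s_w$ is also fixed by $F$. Hence $s$ is constant on $F$. By
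\eqref{eq:w} it is constant on each line parallel to $F$. Now repeat the argument with
$y$ replaced by a non-zero element of $F$. We find that $s$ is constant along a second
direction. So it is constant on $\Pi$, again a contradiction.

\textit{Step 4.} Conclusion.
Let $L$ be a line which is not flat, and let $L'\ne L$ be a line meeting $L$. They do
not generate an affine plane. By Theorem~\ref{thm:fischer} they generate a copy of
$T(\{1,2,3,4\})$, in which all lines are conjugate. So $L'$ is not flat. Since $\oX$ is
connected, no line is flat. Hence $\oX$ contains no affine plane.
\end{proof}

\subsection{The case $p=2$}
\label{ss:two}

By Proposition~\ref{pro:cotriangular} we have $n(x,y)=4$ for all $x\sim y$.

\textit{Step 1.} The element $y^*=s_a(y)$ does not depend on $a\in N(y)$.
We have $s_a(y)\perp y$ by Lemma~\ref{lem:edge}. Hence
$s_{y\trid a}(y)=\varphi_ys_a(y)=s_a(y)$. Let $a'\in N(y)$. Since $\oX$ is cotriangular
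and open twins are not adjacent, $a'$ is not adjacent to some $a''\in\{a,y\trid a\}$. Then
$a'=a''$, or $(a',y,a'')$ is a path. In both cases $s_{a'}(y)=s_{a''}(y)=s_a(y)$, by
\eqref{eq:path} and Lemma~\ref{lem:squares}.

\textit{Step 2.} The quotient $Y$.
The map $y\mapsto y^*$ is an involution without fixed points. It commutes with all
automorphisms, and $y^*\approx y$. If $x\sim y$, then
$x^*\trid y=\varphi_y^{-1}\varphi_y^2(x)=y\trid x=\varphi_x^{-1}(y)=\varphi_x^3(y)$. Thus
\begin{equation}
\label{eq:star}
x^*\trid y=x\trid y^*=(x\trid y)^*,\qquad \varphi_x^2(y)=y^*\qquad\text{for all }x\sim y.
\end{equation}
So the pairs $\{y,y^*\}$ form a quotient rack $Y$ of degree two. The maps $X\to Y\to\oX$
preserve adjacency and non-adjacency. Hence $Y$ is a cotriangular space. It is the set of
orbits of $S$, so it is determined by $X$. This construction applied to
Example~\ref{exa:clifford} returns the cotriangular space used there.

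\textit{Step 3.} $X\simeq\widetilde Y$.
The rack $\widetilde Y$ satisfies \eqref{eq:star} with $P^*=\varepsilon P$. Let
$D\subseteq X\times\widetilde Y$ be the subrack of pairs whose entries have the same
image in $Y$. By \eqref{eq:star} the identification of $(x,P)$ with $(x^*,P^*)$ yields a
quotient rack $Z$ of $D$ whose translations are involutions. Two elements of $D$ are
adjacent in both coordinates or in none. So $D$ and $Z$ are braided, and two elements of $Z$ are
adjacent exactly when their images in $Y$ are. Therefore $Z$ is a cotriangular space.

By Theorem~\ref{thm:hall} we may regard $Z$ as a subset of an $\F_2$-vector space, with
$z\trid z'=z+z'$ for $z\sim z'$. Let $\iota$ be the involution of $Z$ induced by
$(x,P)\mapsto(x^*,P)$. It exchanges the two elements of each fiber of $Z\to Y$. If
$z\sim z'$, then $\iota(z)\trid z'=z\trid\iota(z')$ by \eqref{eq:star}, that is,
$z+\iota(z)=z'+\iota(z')$. Since $Z$ is connected, $r=z+\iota(z)$ is a non-zero vector
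independent of $z$.

Choose a linear form $h$ with $h(r)=1$. Then $Z\cap\ker h$ is a subrack which meets every
fiber of $Z\to Y$ once. Its preimage in $D$ is a subrack which projects bijectively onto
both $X$ and $\widetilde Y$. Hence $X\simeq\widetilde Y$, for any choice of $\beta$ in
Example~\ref{exa:clifford}.

\subsection{The case $p=3$}
\label{ss:three}

We first determine $\oX$ and then introduce coordinates on $X$. For involutions, a
comparable characterization of wreath products is given in \cite{H3}.

\textit{Step 1.} $\oX\simeq T(\Omega)$ for a set $\Omega$ with $|\Omega|\ge4$.
No element $o\in\oX$ has three pairwise non-adjacent neighbors $u,v,w$. Otherwise $o$
fixes $s_u+s_v$, $s_u+s_w$ and $s_v+s_w$ by \eqref{eq:fixed}. Then it fixes $2s_u=-s_u$,
and the line through $o$ and $u$ is flat.

Fix $o\sim b_0$ in $\oX$. On each line through $o$ not containing $b_0$, exactly one
element other than $o$ is adjacent to $b_0$. Let $\Sigma$ consist of these elements, $o$
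and $b_0$. If $c,e\in\Sigma\setminus\{o,b_0\}$ are distinct, then $b_0\perp o\trid c$ and
$b_0\perp o\trid e$. By the previous paragraph $o\trid c\sim o\trid e$, so $c\sim e$. Thus
the elements of $\Sigma$ are pairwise adjacent. No line lies in $\Sigma$: lines through
$o$ meet it in two elements, and $o$ is not adjacent to three elements of a line. Since
$\oX$ is cotriangular, it follows that $e\perp b\trid c$ for distinct $b,c,e\in\Sigma$.
Moreover $\Sigma$ generates $\oX$ by Lemma~\ref{lem:indec}(2).

Let $\Omega=\Sigma\sqcup\{\infty\}$, and define $\rho\colon T(\Omega)\to\oX$ by
$(\infty\,b)\mapsto b$ and $(b\,c)\mapsto b\trid c$. By the above, $\rho$ intertwines
conjugation by $(\infty\,e)$ with $\varphi_e$ for all $e\in\Sigma$. Since
$(b\,c)=(\infty\,b)(\infty\,c)(\infty\,b)$, it is a morphism of racks, and it is
surjective. Any pair of distinct transpositions is conjugate to a pair
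$(\infty\,b),(\infty\,c)$ or $(\infty\,e),(b\,c)$ with $b,c,e$ distinct. These have
distinct images, so $\rho$ is injective. Finally $|\Omega|\ge4$, because closed twins are
equal or adjacent and $X$ contains a pair $x\perp y$.

\textit{Step 2.} The group $A$.
Let $X_{ij}\subseteq X$ be the twin class corresponding to $(i\,j)$. Fix $0\in\Omega$,
and put $I=\Omega\setminus\{0\}$ and $X_i=X_{0i}$. In what follows $i,j,k$ are distinct
elements of $I$. Let $M_{ij}$ be the set of bijections $X_i\to X_j$ obtained by
restricting $\varphi_x$ with $x\in X_{ij}$. For $u\in X_i$ and $v\in X_j$, the equation
$x\trid u=v$ has the unique solution $x=u\trid v$. So $x$ is determined by its
restriction, and exactly one element of $M_{ij}$ maps $u$ to $v$.

Let $x\in X_{ij}$ and $y\in X_{jk}$. Then $\varphi_y$ fixes $X_i$ pointwise. Hence the
translation of $\varphi_y^{\pm1}(x)=\varphi_x^{\mp1}(y)$ agrees on $X_i$ with
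$\varphi_y^{\pm1}\varphi_x$. If one of $x,y$ is fixed and the other varies, then
$\varphi_y^{\pm1}(x)$ runs through $X_{ik}$. Therefore
\begin{equation}
\label{eq:groupoid}
M_{ik}=t'M_{ij}=M_{jk}\,t=M_{kj}^{-1}\,t\qquad\text{for all }t\in M_{ij},\ t'\in M_{jk}.
\end{equation}
In particular $M_{kj}^{-1}=M_{jk}$.

Let $t\in M_{ij}$ and $t''\in M_{ik}$. Then $t''=t't$ for some $t'\in M_{jk}$, and
\eqref{eq:groupoid} gives $t''^{-1}M_{ik}=t^{-1}M_{ij}$. Since $|I|\ge3$, the set
$A_i=t^{-1}M_{ij}$ depends neither on $j$ nor on $t\in M_{ij}$. Hence
$A_i^{-1}A_i=M_{ij}^{-1}M_{ij}=A_i$. So $A_i$ is a group, and it acts regularly on $X_i$.

Fix an element $1\in I$ and put $A=A_1$. Identify $X_1$ with $A$ so that $A$ acts by left
multiplication, and identify every other $X_j$ with $X_1$ by means of an element of
$M_{1j}$. By \eqref{eq:groupoid} each $M_{ij}$ is then the set of left multiplications
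of $A$.

\textit{Step 3.} The element $\zeta$.
For $x\in X_{ij}$ the map $s_x$ acts on $X_i$ as left multiplication by some
$\zeta_{ij}\in A$. By Lemma~\ref{lem:squares} this element does not depend on $x$. Since
$s_x$ commutes with $\varphi_x$, we have $a\zeta_{ij}=\zeta_{ji}a$ for all $a\in A$. So
$\zeta_{ij}=\zeta_{ji}$ is central. Conjugation by $\varphi_y$ with $y\in X_{jk}$ shows that
$\zeta_{ij}=\zeta_{ik}$. Thus all $\zeta_{ij}$ equal one central element $\zeta$. It is
non-trivial because no line is flat.

\textit{Step 4.} $X\simeq W(\Omega,A,\zeta)$.
Define $f\colon X\to W(\Omega,A,\zeta)$ as follows. If $u\in X_i$ corresponds to $g\in A$,
let $f(u)=[0,i;g]$. If $x\in X_{ij}$ maps $X_i$ to $X_j$ by multiplication with $a$, let
$f(x)=[i,j;a]$. Then $x$ maps $X_j$ to $X_i$ by multiplication with $\zeta a^{-1}$. So $f$
is a well-defined bijection.

Call a pair $(x,y)$ \textit{good} if $f(x\trid y)=f(x)\trid f(y)$. Pairs lying over
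disjoint transpositions are good. By \eqref{eq:W1} so are the pairs in
$X_{ij}\times X_i$. For elements over three different transpositions, the relation
$x\trid y=z$ is invariant under cyclic permutation of $x,y,z$ in both racks, by
Lemma~\ref{lem:basic}(1) and \eqref{eq:W3}. Hence the pairs in $X_i\times X_j$ and in
$X_j\times X_{ij}$ are good as well.

By self-distributivity, if $(x,y)$, $(x,z)$, $(y,z)$ and $(x\trid y,x\trid z)$ are good,
then so is $(x,y\trid z)$. We apply this twice. Every element of $X_{ij}$ is $y\trid z$
with $y\in X_i$ and $z\in X_j$. So all pairs of elements outside $\bigcup_iX_i$ are
good. Every element of $X_i$ is $y\trid z$ with $y\in X_{ij}$ and $z\in X_j$. So the
pairs in $X_i\times X_i$ are good. This exhausts all pairs, and $f$ is an isomorphism.

Distinct elements of $X_{ij}$ are closed twins and hence adjacent. By \eqref{eq:W2} the
braid relation for them says that $A$ has exponent three.

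\textit{Step 5.} Uniqueness.
Consider any rack $W(\Omega,A,\zeta)$ as in Theorem~\ref{thm:main}. Its twin classes are
the sets $\{[i,j;a]\mid a\in A\}$, and its quotient is $T(\Omega)$. The elements of
$\Omega$ correspond to the maximal cliques of $T(\Omega)$ which contain no line. For any
choice of $0$ and $1$, Equation~\eqref{eq:W1} shows that Steps 2 and 3 return a pair
isomorphic to $(A,\zeta)$. This completes the proof of Theorem~\ref{thm:main}.

\section{Finite groups and finite racks}
\label{s:consequences}

\begin{cor}
\label{cor:groups}
Let $G\ne1$ be a finite group without non-trivial solvable normal subgroups. Assume that
$G$ is generated by a conjugacy class $X$ such that $xy=yx$ or $xyx=yxy$ for all
$x,y\in X$. Then the elements of $X$ have order two or three.
\end{cor}

\begin{proof}
Under conjugation $X$ is an indecomposable braided rack. The center of $G$ is trivial, so
$G\simeq\Inn(X)$, and the degree of $X$ is the order of its elements. Assume that it is
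greater than three. If $X$ contains a pair $x\perp y$, then Lemma~\ref{lem:squares} gives a
non-trivial abelian normal subgroup. Otherwise $X$ is a finite distributive quasigroup.
By a theorem of Fischer \cite{F64}, the translations of such a quasigroup generate a
solvable group. Both cases contradict the hypothesis.
\end{proof}

\begin{cor}
Let $X$ be a finite indecomposable braided rack.
\begin{enumerate}
\item If $X$ has degree four, then $|X|$ is one of
\[
2^hn(n-1),\qquad 2^{h+1}(4^m-1),\qquad 2^{h+m}(2^m\pm1)
\]
for some $h\ge0$, $m\ge1$ and $n\ge3$.
\item If $X$ has degree six and contains a pair $x\perp y$, then $|X|=3^r\binom n2$ for
some $r\ge1$ and $n\ge4$. All these sizes occur, and there is a unique such rack of size
$18$.
\end{enumerate}
\end{cor}

\begin{proof}
For (1) double the sizes of the sets in Theorem~\ref{thm:hall}. For (2) apply
Theorem~\ref{thm:main} and note that $A=(\mathbb Z/3)^r$ is admissible. If $|X|=18$, then
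$|\Omega|=4$ and $A=\mathbb Z/3$, and an automorphism of $A$ exchanges the two choices
of $\zeta$.
\end{proof}

\end{document}
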